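\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Finite-gap Lam\'e-type equations]{The Classification of Finite-gap Lam\'e-type Equations: Reducible and Riemann--Wirtinger Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which algebraic families of Schr\"odinger or Lam\'e type with elliptic coefficients have a spectrum made of finitely many arcs. The number, position and order of the poles are arbitrary. If the spectrum has this property along one period line, then it has it along all of them. This happens in exactly two cases: the monodromy is reducible, or the non-apparent singularities form a lattice and the monodromy obeys an explicit trace formula with a rational parameter. Every value of the parameter is realized by Riemann--Wirtinger integrals. There are two main applications: (i) a characterization of the complex elliptic potentials with finitely many spectral arcs, which is the spectral counterpart of the Gesztesy--Weikard theorem; and (ii) the finite-gap property of every log-free curve of generalized Lam\'e equations.
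\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\tau$ with $\im\tau>0$. Put $\Lambda=\Z+\tau\Z$ and $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$, and denote by $\wp,\zeta,\sigma$ the Weierstrass functions of $\Lambda$. We study families of equations
\begin{equation}\label{eq}
y''(z)=q(z;t)\,y(z),\qquad q(z;t)=B(t)+\sum_{j}T_j(t)f_j(z).
\end{equation}
The $f_j$ are finitely many elliptic functions, with a nonempty set of poles $Z\subset\C$. The parameter $t$ runs over a smooth irreducible affine curve $Y$, on which $B$ and the $T_j$ are regular functions. Our standing assumption is
\begin{equation}\label{growth}
B(t)\to\infty\quad\text{and}\quad T_j(t)=O(|B(t)|^{1/2})\qquad\text{as }t\to\infty\text{ in }Y.
\end{equation}
There are two model cases. The first is the Schr\"odinger equation with an arbitrary elliptic potential $q_0$,
\begin{equation}\label{schr}
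y''=(q_0(z)+B)\,y,\qquad B\in\C .
\end{equation}
The second is a curve of generalized Lam\'e equations with fixed $m_j$ and $p_j$,
\begin{equation}\label{gle}
y''=\Big[\sum_j\big(m_j(m_j+1)\wp(z-p_j)+T_j\zeta(z-p_j)\big)+B\Big]y,\qquad \sum_jT_j=0 .
\end{equation}

A \emph{period line} is a line $L=z_0+\R\gamma$ that avoids $Z$, where $\gamma\in\Lambda$ is primitive. Let $M_L(t)\in SL(2,\C)$ be the monodromy along $L$ from $z_0$ to $z_0+\gamma$. The Hill discriminant and the spectral set are
\[
\Delta_L=\tfrac12\tr M_L,\qquad \sigma_L=\{t\in Y:-1\le\Delta_L(t)\le1\}.
\]
The zeros of odd order of $\Delta_L^2-1$ are the \emph{endpoints} of $\sigma_L$.

\begin{definition}
The family \eqref{eq} is \textbf{finite-gap along $L$} if $\sigma_L$ has finitely many endpoints.
\end{definition}

By Lemma \ref{mult}, this means that $\sigma_L$ is a finite union of bounded and semi-infinite analytic arcs. Kuo, Liang and Wu \cite{KLW} asked whether generalized Lam\'e equations have such a structure. They proved it for the non-even log-free family with weights $(1,\frac12,\frac12)$ at $0,\pm p$, and Kuo and Liang \cite{KL} treated the weights $(n,\frac12,\frac12)$. Both papers reduce the family to the classical Lam\'e equation. Fu and Lin \cite{FL} studied singularities at the four half periods, and Chou, Wang and Wu \cite{CWW} developed the algebraic geometry of \eqref{gle} for arbitrary poles.

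For \eqref{schr} the problem is older. A real periodic potential has finitely many gaps exactly when it is \emph{algebro-geometric}, that is, when $d^2/dz^2-q_0$ commutes with an operator of odd order; see \cite{GW2}. For complex periodic potentials this is false, by the examples of Gasymov \cite{Ga}. The algebro-geometric elliptic potentials were characterized by Gesztesy and Weikard.\medskip

\noindent\textbf{Theorem A.} (\cite{GW1}) \emph{For an elliptic function $q_0$ the following are equivalent: \emph{(a)} $q_0$ is algebro-geometric; \emph{(b)} all solutions of \eqref{schr} are meromorphic, for every $B$; \emph{(c)} along some period line, \eqref{schr} has two independent Floquet solutions for all but finitely many $B$.}\medskip

Condition (c) is stronger than the finite-gap property, because $M_L$ may be a Jordan block at infinitely many double zeros of $\Delta_L^2-1$. This does occur for elliptic potentials. Takemura \cite{Ta} related the Darboux--Treibich--Verdier potentials with half-integer couplings of odd sum to those with integer couplings, by an Euler transformation that preserves Hill discriminants. So Theorem A does not settle the following problem.\medskip

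\noindent\textbf{Question:} \emph{Which families \eqref{eq} are finite-gap?}\medskip

Our first result is that the answer does not depend on the line.

\begin{theorem}\label{main1}
If \eqref{eq} is finite-gap along one period line, then it is finite-gap along every period line, and all the sets $\sigma_L$ have the same endpoints.
\end{theorem}

We may therefore speak of finite-gap families. For $x,y$ in a lattice, let $x\wedge y$ denote their determinant in a positively oriented basis of that lattice.

\begin{definition}\label{RW}
The family \eqref{eq} is of \textbf{Riemann--Wirtinger type} if there are a lattice $\Lambda'$, a point $z_0$, and a number $\alpha\in\Q\setminus\Z$ with denominator $N$, such that $\Lambda\subset N\Lambda'$ and the following hold.
\begin{itemize}
\item[(a)] The local monodromy is $\pm I$ at each pole outside $z_0+\Lambda'$. At $z_0+x$, $x\in\Lambda'$, it is $\varepsilon_xU_x$ with $\varepsilon_x=\pm1$ and $\tr U_x=2$.
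\item[(b)] For each $t$ there is a homomorphism $\ell:\Lambda'\to\C$ such that
\begin{equation}\label{trace}
2-\tr (U_xU_y)=16\sin^2(\pi\alpha)\,\sin^2\pi\big(\ell(y-x)+\alpha\,x\wedge y\big)
\end{equation}
whenever $y-x$ is primitive in $\Lambda'$. None of these traces is constant in $t$.
\end{itemize}
In \eqref{trace} both loops are counterclockwise and are based on the segment that joins the two poles.
\end{definition}

The main result answers the Question.

\begin{theorem}\label{main2}
The family \eqref{eq} is finite-gap if and only if
\begin{itemize}
\item[(R)] its monodromy representation is reducible for every $t\in Y$, or
\item[(W)] it is of Riemann--Wirtinger type.
\end{itemize}
In case \emph{(W)}, fix a point at infinity of $Y$ and a branch of $\sqrt B$ near it. Then $\alpha$ can be chosen so that, for all $x\in\Lambda'$,
\begin{equation}\label{res}
e^{2\pi i\alpha}=\varepsilon_x\lim_{t\to\infty}\exp\Big(\frac{\pi i}{\sqrt B}\Res_{z=z_0+x}q\Big).
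\end{equation}
\end{theorem}

Every $\alpha$ modulo $1$ occurs. The examples are solved by Riemann--Wirtinger integrals \cite{Ma}, which explains the name.

\begin{theorem}\label{main3}
Let $-1<\alpha<0$ be rational with denominator $N$, let $b\notin\Q\Lambda$, and put
\[
H(z)=(\alpha+\tfrac12)\zeta(z)+\tfrac\alpha2\zeta(\alpha z+b)-\tfrac{\alpha+1}2\zeta((\alpha+1)z+b).
\]
Then
\begin{equation}\label{ex}
y''=\big[(T+H)^2+H'+\alpha^2\big(\wp(\alpha z+b)-\wp(z)\big)\big]y,\qquad T\in\C,
\end{equation}
is a family of generalized Lam\'e equations with period lattice $N\Lambda$. Its spectral sets have no endpoints, and its monodromy is irreducible for every $T$. It is of Riemann--Wirtinger type with $\Lambda'=\Lambda$ and parameter $\alpha$.
\end{theorem}

In the two model cases we obtain the following.

\begin{corollary}\label{cor1}
Equation \eqref{schr} is finite-gap if and only if $q_0$ is algebro-geometric or \eqref{schr} is of Riemann--Wirtinger type with $\alpha=\frac12$ and all $\varepsilon_x=-1$. In particular, an elliptic potential with at most three poles modulo $\Lambda$ is finite-gap if and only if it is algebro-geometric.
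\end{corollary}

\begin{corollary}\label{cor2}
Let $n_0,\dots,n_3\in\C$. The potential $\sum_j n_j(n_j+1)\wp(z-\frac{\omega_j}2)$ is finite-gap if and only if all $n_j\in\Z$, or all $n_j\in\frac12+\Z$ and $\sum_j n_j$ is odd.
\end{corollary}

\begin{corollary}\label{cor3}
\emph{(i)} Let all $2m_j$ be positive integers. For arbitrary poles $p_j$, the normalization of every irreducible curve of log-free equations \eqref{gle} satisfies \eqref{growth} and is finite-gap.

\emph{(ii)} Let the $m_j$ be complex. Suppose that some $2m_j\notin\Z$, or that there are at most three poles. Then a curve of equations \eqref{gle} satisfying \eqref{growth} is finite-gap if and only if each of its members has a Hermite--Halphen solution, that is, one with $y'/y$ elliptic.
\end{corollary}

The sufficiency in Corollary \ref{cor2} follows from Theorem A and \cite{Ta}; the necessity is the new part. Note that, like Theorem A(b), Theorem \ref{main2} characterizes the families by their monodromy and does not list the potentials. We make no claim about curves on which \eqref{growth} fails.

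The main idea is to expand $\Delta_L$ in the Floquet solutions of \emph{another} period. A Phragm\'en--Lindel\"of argument turns the finite-gap property into exact identities between cross-ratios of these solutions, and we solve the identities. The use of such cross-ratios is suggested by the exact WKB coordinates of Gaiotto, Moore and Neitzke \cite{GMN}, but no result of that theory is needed.\medskip

\textbf{Organization of the Paper:}
\begin{itemize}
\item Section \ref{s2} gives the basic estimates and derives the corollaries.
\item Section \ref{s3} derives Theorem \ref{main3} from Theorem \ref{main2}.
\item Section \ref{s4} establishes the cross-ratio identities and Theorem \ref{main1}.
\item Section \ref{s5} computes the monodromy and proves Theorem \ref{main2}.
\end{itemize}

\section{Finite-Gap Structure}\label{s2}

\subsection{Floquet Multipliers at Infinity}

Fix a point at infinity of $Y$. Let $\mathcal U$ be the universal cover of a small punctured neighbourhood of it. The function $k=\sqrt B$ identifies $\mathcal U$ with the part $|k|>R$ of the Riemann surface of $\log k$. For $u=(y+y'/k,\ y-y'/k)^T$, equation \eqref{eq} becomes
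\begin{equation}\label{sys}
u'=\left[k\begin{pmatrix}1&0\\0&-1\end{pmatrix}+v\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]u,\qquad v=\frac{q-k^2}{2k}.
\end{equation}
By \eqref{growth}, $v$ and $v'$ are bounded on compact subsets of $\C\setminus Z$. The substitution $u=\big(I-\frac v{2k}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\big)\tilde u$ makes the system diagonal up to $O(1/k)$. By Gronwall's inequality, the transfer matrix along a segment $[z,z']\subset\C\setminus Z$ is therefore
\begin{equation}\label{est}
\diag(e^{p},e^{-p})+O\big(|k|^{-1}e^{|\re k(z'-z)|}\big),\qquad p=\int_z^{z'}(k+v)\,dz,
\end{equation}
uniformly in $\arg k$ and locally uniformly in the segment. In particular $\Delta_L$ is not constant, and $\re(k\gamma)$ is bounded on $\sigma_L$.

We write $F\asymp G$ if $F/G$ and $G/F$ are bounded. We denote by $\mathcal M$ the field of meromorphic functions on $Y$.

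\begin{lemma}\label{mult}
Suppose \eqref{eq} is finite-gap along $L=z_0+\R\gamma$. For large $R$, the matrix $M_L$ has an eigenvalue $\lambda$ that is holomorphic on $\mathcal U$ and satisfies $\lambda\asymp e^{k\gamma}$. Moreover, $\sigma_L$ is a finite union of analytic arcs.
\end{lemma}

\begin{proof}
For large $R$ there are no endpoints in $\mathcal U$, so $\lambda=\Delta_L+\sqrt{\Delta_L^2-1}$ is holomorphic there. By \eqref{est}, the harmonic function $\log|\lambda|$ has absolute value $|\re k\gamma|+O(1)$. Hence it equals $\pm\re k\gamma+O(1)$ on each sector between consecutive rays of $\{\re k\gamma=0\}$. The sign cannot change across a ray, by the mean value property on large discs centred on it. After possibly inverting $\lambda$, we get $\lambda\asymp e^{k\gamma}$.

It follows that $d\log\lambda/dk\to\gamma$. So $\{|\lambda|=1\}$ is a single arc near each of these rays. This applies at every point at infinity of $Y$. On a compact part of $Y$, the preimage of $[-1,1]$ under a nonconstant holomorphic function is a finite graph.
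\end{proof}

The next observation adapts the two-period argument of \cite{GW1}.

\begin{lemma}\label{square}
Let $L_1,L_2$ be non-parallel period lines. If $(\Delta_{L_1}^2-1)(\Delta_{L_2}^2-1)$ is a square in $\mathcal M$, then \eqref{eq} is finite-gap along both lines.
\end{lemma}

\begin{proof}
The two spectral sets have the same endpoints. On $\sigma_{L_1}\cap\sigma_{L_2}$ both $\re k\gamma_1$ and $\re k\gamma_2$ are bounded, so this set is compact.
\end{proof}

\subsection{Applications of Theorem \ref{main2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem A(b), an algebro-geometric potential has abelian monodromy, so it satisfies (R).

Conversely, assume (R). One eigenline of $M_L$ is then invariant under the whole monodromy group, identically in $k$. This line is defined over $\mathcal M(\lambda)$. We have $\lambda\notin\mathcal M$, because $\lambda\asymp e^{k\gamma}$ is not even in $k$. By Galois conjugation the other eigenline is invariant too, so the monodromy is abelian for all $B$. Let $L'$ be a period line not parallel to $L$. If $|B|$ is large and $\Delta_L^2=1$, then $M_{L'}$ has distinct eigenvalues, so $M_L$ is diagonalizable. Thus Theorem A(c) holds.

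In case (W), formula \eqref{res} gives $e^{2\pi i\alpha}=\varepsilon_x$, so both equal $-1$. Then $\Lambda\subset2\Lambda'$, and there are at least four poles modulo $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The local exponents are $-n_j$ and $n_j+1$. So Theorem A(b) holds exactly when all $n_j\in\Z$. In case (W) all four local monodromies have trace $-2$, so all $n_j\in\frac12+\Z$. Assume this. We may take $n_j\ge-\frac12$, since $n_j\mapsto-1-n_j$ preserves the parity of the sum.

Consider solutions in the strip $0<\im z<\frac12\im\tau$, and let $L$ be a horizontal line in it. Let $y_j\sim(z-\frac{\omega_j}2)^{n_j+1}$ be the Frobenius solution. The counterclockwise half-turn about $\omega_j/2$ acts on solutions as $e^{\pi i(n_j+1)}R_j$, where
\[
R_j=I+P_j(B)\,W(\,\cdot\,,y_j)\,y_j .
\]
Here $W$ is the Wronskian, and the polynomial $P_j$ is a multiple of the coefficient of the logarithm in the second Frobenius solution. The two half-turns on either edge of the strip compose to the translation along $L$. Hence
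\begin{align*}
2\Delta_L&=(-1)^{n_0+n_1}\tr R_0R_1=(-1)^{n_2+n_3}\tr R_2R_3,\\
2-\tr R_iR_j&=P_iP_jW(y_i,y_j)^2 .
\end{align*}
If $\sum n_j$ is odd, then each of $\Delta_L\pm1$ is a polynomial times a square, and the potential is finite-gap.

If $\sum n_j$ is even, then $\tr R_0^2R_1^2=\tr R_2^2R_3^2$. In case (W) the matrices $R_j^2$ are the $U_x$, and \eqref{trace} would give $\sin^2\pi\ell(\frac12)=\cos^2\pi\ell(\frac12)$. The traces would then be constant, which is excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
(i) Put $|T|=\max|T_j|$. Let $q_i$ be the Laurent coefficients of the potential at $p_j$. Then $q_{-1}=T_j$, $q_0=B+O(1+|T|)$, and $q_i=O(1+|T|)$ for $i>0$. Give $q_i$ the degree $i+2$. The Frobenius condition for the absence of logarithms is homogeneous of degree $2m_j+1$, and it contains $T_j^{2m_j+1}$ with a nonzero coefficient. Hence $|T_j|\le C(1+|B|^{1/2}+|T|^{1/2})$, which gives \eqref{growth}.

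The local monodromies are scalar, so the two period matrices have commutator $\pm I$. The sign $-$ would force their traces to vanish identically, contrary to \eqref{est}. So (R) holds.

(ii) Case (W) needs at least four poles and all $2m_j\in\Z$. For Fuchsian equations, reducibility means that some solution has an elliptic logarithmic derivative.
\end{proof}

\section{Riemann--Wirtinger Equations}\label{s3}

\begin{proof}[Proof of Theorem \ref{main3}]
The function $H$ is $N\Lambda$-periodic, because $\alpha+\frac12+\frac12\alpha^2-\frac12(\alpha+1)^2=0$. Put $\beta=\alpha z+b$. The potential in \eqref{ex} has double poles with coefficient $-\frac14$ on $\Lambda$, and with coefficient $\frac34$ where $\beta\in\Lambda$ or $z+\beta\in\Lambda$.

\emph{Step 1: integral solutions.} Set
\[
F(w)=\frac{\sigma(w+\beta)}{\sigma(w)\sigma(\beta)},\qquad g=e^{-2Tw}\Big(\frac{\sigma(w-z)}{\sigma(w)}\Big)^{\alpha}.
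\]
Comparing multipliers and residues in $w$ gives
\[
F(w)\big[\zeta(w+\beta)-\zeta(\beta)-\zeta(w-z)\big]=\zeta(z)F(w)-F(z)F(w-z).
\]
We use this identity as it stands and with $(w,z)$ replaced by $(w-z,-z)$. For $g_0=gF(w)$ and $g_1=gF(w-z)$ it yields
\begin{align*}
\partial_zg_0&=\alpha\zeta(z)g_0-\alpha F(z)g_1,\\
(\partial_z+\partial_w)g_1&=-(2T+\alpha\zeta(z))g_1-\alpha F(-z)g_0 .
\end{align*}
This is a two-point case of the system in \cite{Ma}.

Let $\omega\in\Lambda$ be primitive, and let $z$ lie on a period line parallel to $\omega$. Integrate over $w\in[0,\omega]$. The integrals converge and $g_1$ vanishes at both ends, since $-1<\alpha<0$. Now eliminate $\int g_1$, using $F(z)F(-z)=\wp(\beta)-\wp(z)$. We find that
\[
y(z)=e^{Tz}F(z)^{-1/2}\int_0^\omega g_0\,dw
\]
solves \eqref{ex}. It is nonzero for generic $T$, being a Laplace transform.

\emph{Step 2: the discriminant.} Write $\zeta(z+\omega)=\zeta(z)+\eta$. Under $z\mapsto z+N\omega$, both $g_0$ and $F(z)^{1/2}$ are multiplied by $e^{\alpha N\eta z}$ times a constant independent of $w$ and $T$. So $y$ is a Floquet solution, and
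\begin{equation}\label{cosh}
\Delta_L=\tfrac12\big(ce^{N\omega T}+c^{-1}e^{-N\omega T}\big)
\end{equation}
for a constant $c\neq0$. There are no endpoints.

\emph{Step 3: irreducibility.} Suppose some solution has an $N\Lambda$-periodic logarithmic derivative. Its residues are $\frac12$ at $N^2$ points, at least $-\frac12$ at $N^2(\alpha^2+(\alpha+1)^2)$ points, and $1$ elsewhere. Their sum is at least $-N^2\alpha(\alpha+1)>0$, which is impossible.

By Theorem \ref{main2} we are in case (W). The points of $\Lambda$ have equal exponents $\frac12,\frac12$, so they are logarithmic, with $\varepsilon_x=-1$. The other poles are not in $\Q\Lambda$. Hence $\Lambda'=\Lambda$. Finally $\Res_0H=\alpha+\frac12$, so \eqref{res} identifies the parameter with $\alpha$.
\end{proof}

\begin{remark}
Steps 1 and 2 also apply to $\alpha=-\frac12$ and $b=0$, where $H=0$. After rescaling, the potential is $q_0=\wp(z)-\wp(2z)$, and \eqref{cosh} and \eqref{est} give $\Delta_L=\cosh(\gamma\sqrt B)$. This nonconstant elliptic potential has the spectrum of the free operator. It is Takemura's potential with couplings $(\frac12,-\frac12,-\frac12,-\frac12)$.
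\end{remark}

\section{Spectral Theory}\label{s4}

Rotating $z$ and $k$ in opposite directions, we can make any given primitive period $\omega$ positive. We then call $\omega$ \emph{horizontal}, and we work in the half-plane $|\arg k|<\pi/2$ of $\mathcal U$. Unless stated otherwise, asymptotic statements refer to $k\to\infty$ in its closed subsectors.

\subsection{Weights}

For $F$ holomorphic of exponential type in a sector, let
\[
h_F(\vartheta)=\limsup_{r\to\infty}r^{-1}\log|F(re^{i\vartheta})|
\]
be its indicator. We use three classical facts \cite[Chapter V]{Ti}. The indicator is trigonometrically convex. If it is $-\infty$ at one interior point, it is $-\infty$ at all of them. If this happens in a sector of opening greater than $\pi$, then $F=0$.

Let $\mathcal E$ be the ring of functions that are holomorphic and of exponential type for large $|k|$ in $|\arg k|<\pi$. It contains the entries of all transfer matrices. Let $\mathcal R$ be the ring of functions that are algebraic over $\mathcal E$, and are holomorphic and of exponential type for large $|k|$ in each closed subsector of $|\arg k|<\pi/2$. For $F\in\mathcal R$ put
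\[
h_\pm(F)=\limsup_{\vartheta\to\pm\pi/2}h_F(\vartheta).
\]
We say that $F$ has \emph{weight} $w\in\R$ if $h_+(F)\le-w$ and $h_-(F)\le w$. Weights add under multiplication, and any $F=O(e^{kz})$ in $\mathcal R$ has weight $\im z$.

\begin{lemma}\label{weight}
\emph{(i)} If $F$ has weight $0$ and $h_+(F)<0$, then $F=0$.

\emph{(ii)} If a finite sum of functions of distinct weights vanishes, then each term vanishes.
\end{lemma}

\begin{proof}
(i) Suppose $F\ne0$. Then $F$ satisfies an equation $a_0+a_1F+\cdots=0$ with $a_i\in\mathcal E$ and $a_0\neq0$. Since $h_{a_0}(0)>-\infty$, we have $h_F(0)>-\infty$. Convexity gives
\[
h_F(\vartheta)+h_F(-\vartheta)\ge2h_F(0)\cos\vartheta .
\]
Letting $\vartheta\to\pi/2$ we obtain $h_+(F)+h_-(F)\geq0$, a contradiction.

(ii) Let $F$ be the term of least weight $w$. It is minus the sum of the others, so $h_+(F)<-w$. Apply (i) to $e^{-ikw}F$ and use induction.
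\end{proof}

\subsection{Floquet Solutions and Connection Matrices}

A horizontal line through a pole is a \emph{row}. The rows cut $\C$ into \emph{strips}, and the poles cut each row into \emph{windows}.

A solution $u$ of \eqref{sys}, depending on $k$, is of \emph{type $+$} at $z$ if $u(z)=e^{kz}(a,o(1))^T$ with $a\asymp1$. It is of \emph{type $-$} if $u(z)=e^{-kz}(o(1),a)^T$ with $a\asymp1$. By \eqref{est}, type $+$ propagates along a segment from $z$ to $z'$ when $\re k(z'-z)\ge0$, and type $-$ when $\re k(z'-z)\le0$.

Let $S$ be a strip. By \eqref{est}, the horizontal monodromy at $z\in S$ has eigenvalues $\lambda_S^{\pm1}$, where $\lambda_S\asymp e^{k\omega}$. The eigenvectors are $(1,o(1))^T$ and $(o(1),1)^T$. Let $\psi_S^\pm$ be the corresponding Floquet solutions. We normalize them by $\det(\psi_S^+,\psi_S^-)=1$ and by giving the first component of $\psi_S^+$ the value $e^{kz}$ at one point $z$ of $S$. This normalization may be changed by any factor $\asymp1$ in $\mathcal R$.

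By \eqref{sys}, the first component of $\psi_S^+$ has logarithmic derivative $k+v+o(1)$. The second component of $\psi_S^-$ has logarithmic derivative $-k-v+o(1)$. So $\psi_S^\pm$ is of type $\pm$ throughout $S$. The same holds in the windows on $\partial S$, which can be reached by nearly horizontal segments from either side. The values of $\psi_S^\pm$ at any point belong to $\mathcal R$.

Let $x$ be a point of a window, with the strip $S'$ below it and $S$ above it. Define $C(x)\in SL(2,\mathcal R)$ by
\[
(\psi_{S'}^+,\psi_{S'}^-)=(\psi_S^+,\psi_S^-)\,C(x)\qquad\text{near }x.
\]
Its entries are Wronskians. Evaluating them at $x$ gives
\begin{equation}\label{Cest}
C^{11}\asymp1,\qquad C^{22}\asymp1,\qquad C^{12}=o(e^{-2kx}),\qquad C^{21}=o(e^{2kx}).
\end{equation}
The function
\[
\Theta(x)=C^{11}C^{22}=1+C^{12}C^{21}=1+o(1)
\]
is a cross-ratio of the four Floquet lines. It depends only on the window modulo $\Lambda$.

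Now let $L$ be a period line with period $\gamma$, $\im\gamma>0$. Over one period it passes through strips $S_0,\dots,S_m=S_0+\gamma$, of widths $l_j$, and through windows $x_1,\dots,x_m$. In the Floquet basis of $S_0$,
\begin{equation}\label{ML}
M_L=\diag(\kappa,\kappa^{-1})\,C(x_m)\cdots C(x_1),\qquad\kappa\asymp e^{k\gamma}.
\end{equation}
Expand the trace of this product:
\[
2\Delta_L=\sum_{\epsilon\in\{\pm\}^m}\Delta_\epsilon .
\]
The sign $\epsilon_j$ records which Floquet solution is used in $S_j$. By \eqref{Cest}, $\Delta_\epsilon$ has weight $\sum_{j=1}^m\epsilon_jl_j$. The extreme weights $\pm\im\gamma$ belong only to the two constant sign vectors, whose terms we call $\Delta_\pm$.

\begin{lemma}\label{key}
Suppose \eqref{eq} is finite-gap along $L$, and let $\lambda$ be as in Lemma \ref{mult}. Then $\Delta_\pm=\lambda^{\pm1}$, and the terms $\Delta_\epsilon$ of any other given weight sum to zero. In particular,
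\begin{equation}\label{prod}
\Theta(x_1)\cdots\Theta(x_m)=1 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{mult}, $\lambda^{\pm1}$ lies in $\mathcal R$ and has weight $\pm\im\gamma$. Apply Lemma \ref{weight}(ii) to $\lambda+\lambda^{-1}=\sum\Delta_\epsilon$. The product in \eqref{prod} equals $\Delta_+\Delta_-$.
\end{proof}

\subsection{Independence of the Line}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose \eqref{eq} is finite-gap along $L$, and make any period not parallel to $L$ horizontal. The term $\Delta_\epsilon$ is the trace of a product of transfer matrices and spectral projections of the horizontal monodromies. In the basis $(y,y')$, the transfer matrices have entries in $\mathcal M$, and the projections for $S_j$ have entries in $\mathcal M(\lambda_{S_j})$. Inverting $\lambda_{S_j}$ exchanges the two projections.

Consider an automorphism of $\mathcal M(\lambda,\lambda_{S_1},\dots,\lambda_{S_m})$ over $\mathcal M(\lambda)$. It sends $\lambda_{S_j}$ to $\lambda_{S_j}^{\epsilon_j}$ for some signs $\epsilon_j$, so it sends $\Delta_+$ to $\Delta_\epsilon$. It also fixes $\Delta_+=\lambda$. By Lemma \ref{weight}(ii), all $\epsilon_j=+$. Hence $\lambda_{S_j}\in\mathcal M(\lambda)$ for all $j$.

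Thus, for every horizontal period line $L'$, one of $\Delta_{L'}^2-1$ and $(\Delta_{L'}^2-1)(\Delta_L^2-1)$ is a square in $\mathcal M$. So the endpoints of $\sigma_{L'}$ are among those of $\sigma_L$. Exchanging $L$ and $L'$ gives equality. Lines parallel to $L$ are reached in two steps.
\end{proof}

\begin{lemma}\label{const}
For a finite-gap family, $\Theta$ is the same at all windows of a row.
\end{lemma}

\begin{proof}
Fix a large real $k$ and use principal logarithms. For each non-horizontal period line, $\sum\log\Theta(x_j)=0$. Indeed, by \eqref{prod} this sum lies in $2\pi i\Z$, and it tends to $0$ as $k\to\infty$.

Give each pole the mass $\log\Theta(x_{\rm right})-\log\Theta(x_{\rm left})$, formed from its two adjacent windows. This defines a finitely supported measure on $\C/\Lambda$. Comparing period lines on the two sides of a non-horizontal closed geodesic shows that the geodesic has total mass zero. So the Fourier coefficients of the measure vanish outside a subgroup of rank one. By Wiener's lemma, the mean of their squared moduli is the sum of the squared moduli of the masses. Hence all masses vanish.
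\end{proof}

\section{Monodromy Theory and The Proofs}\label{s5}

\subsection{Sufficiency}

Assume (R), and take non-parallel period lines $L_1,L_2$ through one point. The matrices $M_{L_1},M_{L_2}$ are simultaneously triangular, so
\[
(\Delta_{L_1}^2-1)(\Delta_{L_2}^2-1)=\big(\tfrac12\tr M_{L_1}M_{L_2}-\Delta_{L_1}\Delta_{L_2}\big)^2 .
\]
Lemma \ref{square} applies.

Assume (W), with $z_0=0$. Let $e_1,e_2$ be a positively oriented basis of $\Lambda'$, and put $\ell_j=\ell(e_j)$. Choose an even $n$ with $n\Lambda'\subset\Lambda$; then $n\alpha\in\Z$. Take $t$ outside the countable set where some trace in \eqref{trace} equals $2$.

We work in the band between $\R e_1$ and $e_2+\R e_1$. For the lattice points $x$ on its boundary write $U_x=I+\det(\,\cdot\,,V_x)V_x$. Then $2-\tr U_xU_y=\det(V_x,V_y)^2$. The cross-ratio of four pairwise independent vectors is determined by the squares of their six determinants. Indeed, if $A_1+A_2+A_3=0$ is the Pl\"ucker relation, then
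\[
A_1/A_2=(A_3^2-A_1^2-A_2^2)/(2A_2^2).
\]
Apply this to the quadruples formed by two consecutive points on each boundary line. It follows that \eqref{trace} determines the lines $\C V_x$ up to a common projective transformation.

The following vectors have the required squared determinants:
\begin{align*}
V_{me_1}&=a\,\big(\cos\pi m(\ell_1-\alpha),\ \sin\pi m(\ell_1-\alpha)\big),\\
V_{je_1+e_2}&=a'\big(\cos\pi(j\ell_1+\ell_2),\ \sin\pi(j\ell_1+\ell_2)\big),
\end{align*}
where $aa'=4\sin\pi\alpha$ and $a^2\sin\pi(\ell_1-\alpha)=4\sin\pi\alpha\sin\pi\ell_1$. The monodromy over the period $ne_1$ shifts these lines by $n$ steps. Up to sign and inversion, it is therefore the rotation by $\pi n\ell_1$. So its discriminant satisfies $\Delta^2-1=-\sin^2\pi n\ell_1$. The same argument applies to $e_2$.

Since $n$ is even, $\sin\pi n\ell_1\,\sin\pi n\ell_2$ is a polynomial in $\cos2\pi\ell_1$, $\cos2\pi\ell_2$ and $\cos2\pi(\ell_1+\ell_2)$. These three functions are holomorphic on $Y$, by \eqref{trace} with $x=0$. Replacing a period by a multiple changes $\Delta^2-1$ by a square factor. So Lemma \ref{square} applies again.

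\subsection{Local Monodromy}

From now on, \eqref{eq} is finite-gap and (R) fails. Let $Z_0$ be the set of poles at which the local monodromy is not identically $\pm I$.

Consider one row, and translate it to the real axis. Let $S$ be the strip above it and $S'$ the strip below it, and put $\phi=\psi_S^+$ and $\psi=\psi_{S'}^-$. Let $a_j$, $j\in\Z$, be the poles on the row in increasing order, with $a_{j+n}=a_j+\omega$. By Lemma \ref{const}, the connection matrix at the window $(a_j,a_{j+1})$ has the form
\begin{equation}\label{Cj}
C_j=\begin{pmatrix}\Theta/c_j&-c_j\rho_j\\ c_j\rho_j'&c_j\end{pmatrix},\qquad f:=1-\Theta=c_j^2\rho_j\rho_j',
\end{equation}
with $\Theta$ independent of $j$. The local monodromy at $a_j$ is $U_j=C_jC_{j-1}^{-1}$ in the basis of $S$, and $\check U_j=C_{j-1}^{-1}C_j$ in the basis of $S'$. Put
\[
s_j=\rho_{j-1}-\rho_j,\qquad s_j'=\rho_j'-\rho_{j-1}'.
\]
Then
\begin{equation}\label{ss}
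\begin{split}
\det(\phi,U_j\phi)&=U_j^{21}=c_{j-1}c_js_j',\\
\det(\check U_j\psi,\psi)&=\check U_j^{12}=c_{j-1}c_js_j .
\end{split}
\end{equation}
Translation by $\omega$ gives $\rho_{j+n}=\lambda_S^{-2}\rho_j$ and $\rho'_{j+n}=\lambda_{S'}^2\rho_j'$. Hence
\begin{equation}\label{sum}
(1-\lambda_S^{-2})\rho_j=\sum_{i=j+1}^{j+n}s_i,\qquad(1-\lambda_{S'}^{-2})\rho_j'=\sum_{i=j-n+1}^{j}s_i' .
\end{equation}

To separate the terms of these sums we need one more notion. Call a function $F$ of weight $0$ \emph{slow} if there are $\eta,c>0$ and a function $G$, holomorphic for large $|k|$ in $|\arg k-\pi/2|<\eta$, such that
\[
G=O(e^{\varepsilon|k|})\ \text{ for all }\varepsilon>0,\qquad h_{F-G}\le-c\ \text{ on }(\tfrac\pi2-\eta,\tfrac\pi2).
\]
The slow functions form a subring of $\mathcal R$. Let $K$ be its field of fractions.

\begin{lemma}\label{indep}
The functions $e^{k\beta}$, $\beta\in\R$, are linearly independent over $K$.
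\end{lemma}

\begin{proof}
Take a relation with nonzero slow coefficients, and let $F$ be the coefficient of the largest $\beta$. The relation gives $h_F(\vartheta)<0$ for $\vartheta$ slightly less than $\pi/2$. So $h_G(\vartheta)<0$. Since $h_G\le0$ on a two-sided neighbourhood of $\pi/2$, convexity bounds $h_G$ near $\pi/2$ by a negative constant. Thus $h_+(F)<0$, and $F=0$ by Lemma \ref{weight}(i).
\end{proof}

Choose $\delta>0$ less than a third of the widths of $S$ and $S'$. Normalize $\phi$ and $\psi$ by $\phi_1(i\delta)=\psi_2(-i\delta)=e^{i\delta k}$.

\begin{lemma}\label{slow}
The functions $c_j$, $e^{-k\omega}\lambda_S$ and $e^{-k\omega}\lambda_{S'}$ lie in $K^*$. Moreover,
\[
s_j\in Ke^{-2ka_j},\qquad s_j'\in Ke^{2ka_j}.
\]
\end{lemma}

\begin{proof}
Let $\hat\phi$ be any solution that is holomorphic in $k$ in a sector $|\arg k-\pi/2|<\eta$ and is of type $+$ at $2i\delta$ in that sector. For instance, one may take the initial value $e^{2i\delta k}(1,0)^T$ there. For small $\eta$, type $+$ propagates downwards. So we can normalize $\hat\phi_1(i\delta)=e^{i\delta k}$, and $\hat\phi$ is of type $+$ at every $z\notin Z$ with $0\le\im z\le\delta/2$ and $\re z$ in a fixed bounded interval.

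Consider a ray of this sector with $\arg k<\pi/2$. Evaluating at $2i\delta$ gives $\det(\phi,\hat\phi)=O(e^{4i\delta k})$. Hence $\phi-\hat\phi=O(e^{3i\delta k})$ at $i\delta$. By \eqref{est},
\begin{equation}\label{close}
\phi(z)-\hat\phi(z)=O\big(e^{-\delta|k|}e^{kz}\big)
\end{equation}
at the points $z$ just described. Symmetrically, $\psi$ is approximated by a solution $\hat\psi$ of type $-$.

Now replace $\phi,\psi$ by $\hat\phi,\hat\psi$ in the formulas
\[
c_j=\det(\phi,\psi),\qquad\lambda_S=\frac{\phi_1(z+\omega)}{\phi_1(z)},\qquad\lambda_{S'}^{-1}=\frac{\psi_2(z+\omega)}{\psi_2(z)}.
\]
This proves the first assertion.

At $z=a_j+i\varepsilon$, the local monodromy is the transfer matrix of a polygon of length $O(\varepsilon)$. It is therefore $O(e^{C\varepsilon|k|})$, with $C$ independent of $\varepsilon$. The functions
\[
F=e^{-2ka_j}\det(\phi,U_j\phi),\qquad G=e^{-2ka_j}\det(\hat\phi,U_j\hat\phi)
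\]
do not depend on the point of evaluation. So both are $O(e^{\varepsilon|k|})$ for every $\varepsilon>0$, and \eqref{close} gives $h_{F-G}\le-\delta$. Thus $F$ is slow, and \eqref{ss} gives the assertion for $s_j'$. The case of $s_j$ is symmetric.
\end{proof}

\begin{lemma}\label{two}
The set $Z_0$ is not empty. For every horizontal direction, $s_j$ and $s_j'$ are both nonzero at each $a_j\in Z_0$.
\end{lemma}

\begin{proof}
We first claim that $C^{21}$ cannot vanish at a window of every row. Otherwise \eqref{sum} and Lemmas \ref{indep} and \ref{slow} would give $s_j'=0$ for all poles, and then $C^{21}=0$ at all windows. The lines spanned by the $\psi_S^+$ would continue one another and define an invariant line. So the monodromy would be reducible for an open set of $t$. Reducibility means that all commutators have trace $2$, so (R) would follow. This proves the claim. By \eqref{ss} and \eqref{sum}, it implies $Z_0\neq\emptyset$.

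Suppose now that $s_j'=0$ at a point $a_j\in Z_0$, which we take to be $0$. Then $\phi$ is an eigenvector of $U_j$. Let $\omega'$ be a primitive period with small positive argument. The boundary ray $\arg(k\omega')=\pi/2$ lies inside our half-plane. So, after normalization, $\phi$ can serve as the solution $\hat\phi$ in the proof of Lemma \ref{slow} for the direction $\omega'$. There we get $G=0$, and hence $F=0$ by Lemma \ref{weight}(i). Thus the Floquet solution of type $+$ in the $\omega'$-strip above $0$ is also an eigenvector of $U_j$.

Take three such directions. A non-scalar matrix has at most two eigenlines, so two of the three solutions are proportional. Make one of these two directions horizontal, and let $L$ be a period line in the other direction through $i\varepsilon$. Then $\psi^+_{S_0}$ is an eigenvector of $M_L$, and \eqref{ML} gives
\[
\big(C(x_m)\cdots C(x_1)\big)^{21}=0 .
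\]
In the expansion of this entry, the only term of highest weight is
\[
C(x_m)^{21}C(x_{m-1})^{11}\cdots C(x_1)^{11}.
\]
So $C(x_m)^{21}=0$ by Lemma \ref{weight}(ii). By induction all $C(x_j)^{21}$ vanish. Since $L$ crosses every row, this contradicts the claim. The case $s_j=0$ follows by the symmetry $z\mapsto-z$.
\end{proof}

By \eqref{sum} and Lemma \ref{indep}, all entries of all $C_j$ are nonzero on a row that meets $Z_0$. On any other row the $C_j$ are diagonal and $\Theta=1$. Passing a pole outside $Z_0$ changes $C_j$ only by a sign. From now on we therefore ignore these poles and rows, and let $a_j$ enumerate only the points of $Z_0$. Formulas \eqref{Cj}--\eqref{sum} remain valid, with $U_j$ defined up to sign.

\subsection{A Single Row}

\begin{lemma}\label{row}
The points of $Z_0$ on a row are equally spaced, say at distance $d$. Put $X=e^{-2kd}$.
\begin{itemize}
\item[(i)] Up to sign, $\tr U_{j+1}U_j$ is independent of $j$.
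\item[(ii)] We have $\Theta=P/(DD')$ with $P,D,D'\in K[X]$. Here $D$ and $D'$ are binomials $1-(\text{const})X^e$ of the same degree $e\in\{1,2\}$. The polynomial $P$ has degree $2e$ and is coprime to $DD'$. If $e=2$, the coefficient of $X$ in $P$ is nonzero.
\item[(iii)] If $e=1$, then $D=1-\rho_{j+1}/\rho_j$ and $D'=1-\rho_j'/\rho_{j+1}'$ for all $j$.
\item[(iv)] $U_j^{12}U_j^{21}\in K^*\,P/D^2$ and $\check U_j^{12}\check U_j^{21}\in K^*\,P/D'^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{indep}, a nonzero quotient of finite sums of terms $ae^{k\beta}$, $a\in K$, has a well-defined leading term, formed from the largest exponents. By \eqref{sum} and Lemmas \ref{slow} and \ref{two}, the leading terms of $\rho_j$ and $\rho_j'$ are $s_{j+1}$ and $s_j'$. So the leading term of $f=c_j^2\rho_j\rho_j'$ lies in $K^*e^{-2k(a_{j+1}-a_j)}$. As $f$ is independent of $j$, the spacing is constant.

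Put $r_j=\rho_{j-1}/s_j$ and $r_j'=\rho_j'/s_j'$. By \eqref{sum}, these are rational functions of $X$ over $K$, equal to $1$ at $X=0$ and to $0$ at $X=\infty$. Define $b_j,b_j'\in K^*$ by $s_{j+1}=b_jXs_j$ and $s'_{j-1}=b_j'Xs_j'$. Then
\begin{equation}\label{rec}
r_j=1+b_jXr_{j+1},\qquad r_j'=1+b_j'Xr_{j-1}',\qquad f=aX\,r_{j+1}r_j',
\end{equation}
where $a\in K^*$ is independent of $j$.

By the first recursion, the $r_j$ have a common reduced denominator $D$, with $D(0)=1$. Write $r_j=g_j/D$. Letting $X\to\infty$ gives $\deg g_j=\deg D-1$. Since $g_j=D+b_jXg_{j+1}$, the polynomials $g_j$ and $g_{j+1}$ are coprime. The same holds for $r_j'=g_j'/D'$.

By \eqref{rec}, $\Phi=g_{j+1}g_j'$ is independent of $j$. It is therefore divisible by $g_jg_{j+1}$ and by $g_j'g_{j+1}'$. Comparing degrees gives $\deg D=\deg D'$, and then
\[
\Phi=g_jg_{j+1}=g_j'g_{j+1}',\qquad g_j'=g_j,\qquad g_{j+2}=g_j .
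\]
So $b_j$ and $b_j'$ have period two, and
\[
r_j=\frac{1+b_jX}{1-b_0b_1X^2}.
\]
This fraction is reduced unless $b_0=b_1$, in which case $D=1-b_0X$. The same applies to $r_j'$. Now (ii) and (iii) follow, with $P=DD'-aX\Phi$.

From \eqref{Cj} we get
\begin{equation}\label{trC}
\tr C_iC_j^{-1}=\Theta\Big(\frac{c_i}{c_j}+\frac{c_j}{c_i}\Big)+f\,\frac{c_i}{c_j}\Big(\frac{\rho_i}{\rho_j}+\frac{\rho_i'}{\rho_j'}\Big).
\end{equation}
The ratios $\rho_{j+2}/\rho_j$ and $\rho'_{j+2}/\rho_j'$ are independent of $j$, and hence so is $c_{j+2}^2/c_j^2$. Since $U_{j+1}U_j=C_{j+1}C_{j-1}^{-1}$, this proves (i).

Finally, \eqref{Cj} gives
\[
U_j^{12}=\frac{\Theta f s_j'}{c_{j-1}c_j\rho'_{j-1}\rho_j'},\qquad \check U_j^{21}=\frac{\Theta fs_j}{c_{j-1}c_j\rho_{j-1}\rho_j}.
\]
Together with \eqref{ss}, this yields
\[
U_j^{12}U_j^{21}=c_{j-1}^2s_js_j'\,\Theta\,\frac{r_j}{r_j'},\qquad\check U_j^{12}\check U_j^{21}=c_j^2s_js_j'\,\Theta\,\frac{r_j'}{r_j}.
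\]
As $r_j/r_j'=D'/D$ and $s_js_j'\in K^*$, we obtain (iv).
\end{proof}

\subsection{The Lattice of Singularities}

\begin{lemma}\label{tors}
Any two points of $Z_0$ differ by an element of $\Q\Lambda$.
\end{lemma}

\begin{proof}
Suppose not. Then for a suitable basis $\omega,\gamma$ of $\Lambda$, two points of $Z_0$ differ by $\xi\omega+\xi'\gamma$ with $\xi$ irrational. Make $\omega+n\gamma$ horizontal, and measure heights in units of the height of $\gamma$. The two heights then differ by $\xi'-n\xi$.

Choose $n\to\infty$ so that this difference tends to $0$ modulo $1$ without vanishing, and so that the heights of all points of $Z_0$ converge modulo $1$. For large $n$, the strips between the rows of $Z_0$ fall into two nonempty classes, narrow and wide. Over one period, the narrow ones have total width less than the width of any wide one.

Let $\epsilon$ be $-$ on the narrow strips and $+$ on the wide ones. For a period line parallel to $\gamma$, the term $\Delta_\epsilon$ is nonzero. It is the only nonzero term of its weight, and this weight is not extreme. This contradicts Lemma \ref{key}.
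\end{proof}

Translate so that $0\in Z_0$, and let $\Lambda'$ be the lattice generated by $Z_0$. By Lemma \ref{tors}, any two points $a,b\in Z_0$ lie on a common row for some horizontal direction. By Lemma \ref{row}, $2a-b\in Z_0$. Hence $Z_0$ is a union of cosets of $2\Lambda'$, and it contains a positively oriented basis $e_1,e_2$ of $\Lambda'$.

Fix any such basis and make $e_1$ horizontal. The rows of $Z_0$ are the lines $me_2+\R e_1$, and row $m$ contains $me_2\in Z_0$. A subscript $m$ will refer to this row.

\begin{lemma}\label{lattice}
We have $Z_0=\Lambda'$. There are a root of unity $\mu\neq1$ and $\xi_0\in K^*e^{-2ke_1}$ such that on row $m$, with $\xi=\xi_m:=\mu^m\xi_0$,
\begin{equation}\label{sol}
\Theta=\frac{(1-\xi)^2}{(1-\mu\xi)(1-\xi/\mu)},\qquad\frac{\rho_j}{\rho_{j-1}}=\mu\xi,\qquad\frac{\rho_j'}{\rho_{j-1}'}=\frac\mu\xi .
\end{equation}
Moreover, $\mu^m=1$ whenever row $m$ meets $\Lambda$.
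\end{lemma}

\begin{proof}
Let $U$ and $\check U$ be the local monodromies at $me_2$ and $(m+1)e_2$, written in a Floquet basis of the strip between the two rows. By \eqref{Cest}, the terms
\[
U^{12}\check U^{21}\qquad\text{and}\qquad U^{21}\check U^{12}
\]
of $\tr U\check U$ have weights $2\im e_2$ and $-2\im e_2$. The remaining terms have weight $0$.

Lemma \ref{row}(i), applied in the direction $e_2$, shows that this trace is independent of $m$ up to sign. That is an identity of holomorphic functions on $Y$, so it holds in our half-plane too. By Lemma \ref{weight}(ii), the product $J$ of the two displayed terms is independent of $m$. By Lemma \ref{row}(iv),
\[
J\in K^*\,\frac{P_m}{D_m^2}\,\frac{P_{m+1}}{D_{m+1}'^2}.
\]
Multiply these relations over one period in $m$. A power of $J$ then lies in $K^*\prod_m\Theta_m^2$, which equals $K^*$ by \eqref{prod}. As $J$ is a rational function of $e^{-2ke_1}$ over $K$, it follows that $J\in K^*$.

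All our polynomials have constant term $1$, and both fractions above are reduced. Therefore
\begin{equation}\label{adj}
P_m=D_{m+1}'^2,\qquad P_{m+1}=D_m^2 .
\end{equation}
Suppose row $m$ had $e=2$. Then $P_m$ would be the square of a binomial in $X^2$, and it would have no linear term, contrary to Lemma \ref{row}(ii). So $e=1$ on every row. Comparing degrees in \eqref{adj} shows that all rows have the same spacing, namely $e_1$. Hence $Z_0=\Lambda'$.

Write $D_m=1-A_m$ and $D_m'=1-A_m'$. The top coefficient of $P_m$ is that of $D_mD_m'$. So \eqref{adj} gives
\[
A'_{m+1}=A_{m-1},\qquad A_mA_m'=A_{m-1}^2 .
\]
Thus $\mu=A_m/A_{m-1}$ is independent of $m$. It differs from $1$, because $P_m=D_{m-1}^2$ is coprime to $D_m$. By Lemma \ref{row}(iii), $A_m$ depends only on the row modulo $\Lambda$. So $\mu^m=1$ when row $m$ meets $\Lambda$. With $\xi_m=A_{m-1}$ we obtain \eqref{sol}.
\end{proof}

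\subsection{The Proofs}

\begin{proof}[Completion of the proof of Theorem \ref{main2}]
It remains to show that (W) and \eqref{res} hold. Write $[z]=2-z-z^{-1}$.

\emph{Step 1: poles in one row.} By \eqref{Cj} and \eqref{sol}, $c_j=\pm c_{j-1}/\mu$. Change the signs of the $C_j$ so that $c_j=c_{j-1}/\mu$. Then \eqref{trC} becomes
\[
\tr C_{j+p}C_j^{-1}=\Theta(\mu^p+\mu^{-p})+f(\xi^p+\xi^{-p}),\qquad\Theta=\frac{[\xi]}{[\xi]-[\mu]} .
\]
For $p=1$ and $p=2$ this gives
\begin{equation}\label{hor}
\tr U_j=2,\qquad2-\tr U_{j+1}U_j=[\mu][\xi].
\end{equation}
This proves Definition \ref{RW}(a), with $U_x$ the unipotent matrices just obtained.

Before the change of signs, the ratio of the $c$'s at the two windows adjacent to a pole $x$ was $\varepsilon_x/\mu$. On the other hand $c=\det(\phi,\psi)=\phi_1\psi_2(1+o(1))$. The solution $\phi$ passes above the pole and $\psi$ passes below it. By the asymptotics of Section \ref{s4}, this ratio equals $\exp(-2\pi i\Res_xv)(1+o(1))$. Hence
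\begin{equation}\label{mu}
\mu=\varepsilon_x\lim_{k\to\infty}\exp(2\pi i\Res_xv).
\end{equation}
By \eqref{growth}, $v$ has a limit on $\mathcal U$ that does not depend on $\arg k$. So $\mu$ is the same for all bases of $\Lambda'$. If $N$ is its order, the last assertion of Lemma \ref{lattice} gives $\Lambda\subset N\Lambda'$.

\emph{Step 2: poles in adjacent rows.} From \eqref{Cj} and \eqref{sol} we compute
\begin{align*}
U_j^{22}-1&=\frac f\xi+\frac\Theta\mu-1=\frac{(1-\mu)(1-\xi)}{1-\mu\xi},\\
\check U_j^{22}-1&=f\xi+\frac\Theta\mu-1=\frac{(1-\mu)(1-\xi)}{\mu-\xi}.
\end{align*}
Let $x=m'e_1+me_2$ and $y=je_1+(m+1)e_2$. Write $U=U_x$ and $\check U=U_y$ in the basis of the strip between their rows. Since $\xi_{m+1}=\mu\xi_m$, we get
\[
(U^{22}-1)(\check U^{22}-1)=-[\mu].
\]
Both $U-I$ and $\check U-I$ are nilpotent, and so
\[
2-\tr U\check U=[\mu][\kappa_{xy}],\qquad\kappa_{xy}=U^{21}\check U^{12}/[\mu].
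\]
By \eqref{ss} and \eqref{sol}, increasing $m'$ by one divides $U^{21}$ by $\mu\xi_m$, and increasing $j$ by one multiplies $\check U^{12}$ by $\xi_m$. Thus
\[
\kappa_{xy}=\kappa_m\,\xi_m^{\,j-m'}\mu^{-m'},
\]
where $\kappa_m$ is the value for $j=m'=0$. By \eqref{hor} in the direction $e_2$, $[\kappa_m]$ is independent of $m$. The functions $\kappa_m^{\pm1}$ have weights $\mp2\im e_2$, so $\kappa_m=\kappa_0$ by Lemma \ref{weight}(ii).

Define a character $\chi$ of $\Lambda'$ by $\chi(e_1)=\xi_0$ and $\chi(e_2)=\kappa_0$. We have shown that
\begin{equation}\label{final}
2-\tr U_xU_y=[\mu]\,\big[\chi(y-x)\,\mu^{-x\wedge y}\big]
\end{equation}
for $y-x=e_1$ and for $y-x\in e_2+\Z e_1$. The values $\chi(e_1),\chi(e_2)$ satisfy quadratic equations whose coefficients are holomorphic on $Y$. So $\chi$ continues to a finite branched cover of $Y$, and for every $t$ there is a character satisfying these identities.

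\emph{Step 3: all primitive directions.} Fix $t$. Let $\chi'$ be the character obtained from the basis $(e_2,-e_1)$. The right sides of \eqref{final} for $\chi$ and $\chi'$ agree when $y-x$ is $e_1$, $e_2$ or $e_1+e_2$. Taking $x=0$ gives $\chi'=\chi^{\pm1}$. If $\chi'=\chi^{-1}\ne\chi$, the other values of $x$ force $\mu=\mu^{-1}$. In either case the two right sides agree for all $x$ and $y$.

The basis $(e_1,e_2+e_1)$ covers the same pairs as $(e_1,e_2)$, so the same conclusion holds for it. These two changes of basis generate $SL(2,\Z)$. Hence \eqref{final} holds, with a single $\chi$, whenever $y-x$ is primitive. No such trace is constant in $t$, by \eqref{hor} in the direction $y-x$.

Put $\mu=e^{2\pi i\alpha}$ and $\chi=e^{-2\pi i\ell}$. Then \eqref{final} is \eqref{trace}, and \eqref{mu} is \eqref{res}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, \emph{A theory of generalized Lam\'e curves}, arXiv:2604.21880.

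\bibitem{FL} E. Fu and C.-S. Lin, \emph{On monodromy and spectral geometry of generalized Lam\'e equations with four singularities, I: half periods}, arXiv:2607.18041.

\bibitem{GMN} D. Gaiotto, G. W. Moore and A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. 234 (2013), 239--403.

\bibitem{Ga} M. G. Gasymov, \emph{Spectral analysis of a class of second-order non-self-adjoint differential operators}, Funct. Anal. Appl. 14 (1980), 11--15.

\bibitem{GW1} F. Gesztesy and R. Weikard, \emph{Picard potentials and Hill's equation on a torus}, Acta Math. 176 (1996), 73--107.

\bibitem{GW2} F. Gesztesy and R. Weikard, \emph{Elliptic algebro-geometric solutions of the KdV and AKNS hierarchies -- an analytic approach}, Bull. Amer. Math. Soc. 35 (1998), 271--317.

\bibitem{KL} T.-J. Kuo and X. Liang, \emph{Componentwise geometry and monodromy of generalized Lam\'e equations}, arXiv:2608.22243.

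\bibitem{KLW} T.-J. Kuo, X. Liang and P.-H. Wu, \emph{Monodromy equivalence for Lam\'e-type equations I: finite-gap structures and cone spherical metrics}, arXiv:2508.20486.

\bibitem{Ma} T. Mano, \emph{The Riemann--Wirtinger integral and monodromy-preserving deformation on elliptic curves}, Int. Math. Res. Not. (2008), rnn110.

\bibitem{Ta} K. Takemura, \emph{Integral transformation of Heun's equation and some applications}, J. Math. Soc. Japan 69 (2017), 849--891.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
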